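# Exponential suppression of multiparticle production in space-cutoff $P(\varphi)_2$ theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study collisions in a two-dimensional scalar quantum field theory with a spatially localized polynomial interaction, a localized mass barrier, and no ultraviolet cutoff. At coupling $\lambda$, we prove that $k$ incoming wave packets produce $n$ or more outgoing particles with probability at most $C^k(C\lambda n)^{n-k}$, where $C$ does not depend on the collision energy. Producing of order $1/\lambda$ particles from a few therefore has probability $O(e^{-c/\lambda})$ at all energies. The same bound holds, uniformly in time, for finding a field as large as that of a kink–antikink pair. For these models this proves the exponential suppression of "few $\to$ many" processes, which has long been conjectured for weakly coupled bosonic theories.

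*Key words:* multiparticle production, Feynman diagrams, scattering theory, constructive field theory, solitons

*MSC2020:* 81T08, 81T18, 81U20

## 1 Introduction

Our aim is to prove that, in a class of weakly coupled quantum field theories, a collision of a few particles is exponentially unlikely to produce many, however large its energy. The question goes back to Drukier and Nussinov [DN], who argued that the production of a soliton pair costs a factor $e^{-c/\lambda}$. Cornwall [Co] and Goldberg [Go] then observed that tree amplitudes for producing $n$ bosons grow like $n!\,\lambda^{n/2}$, so that perturbation theory fails when $n\sim1/\lambda$. The prevailing conjecture is that the true probability stays exponentially small [Za, LRST, Ru]. The opposite has also been proposed, under the name "Higgsplosion" [KS]. Conservation laws say nothing once the energy is a large multiple of $1/\lambda$.

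We work with space-cutoff $P(\varphi)_2$ models with variable mass, whose scattering theory was constructed by Gérard and Panati [GP]. Fix $m>0$, an interval $I=[-R,R]$ with $R\ge1$, and two functions $q,g\geq0$ supported in $I$. We assume that $g$ is bounded and that $q$ is smooth and *not identically zero*; it may be arbitrarily small. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R)$, with vacuum $\Omega_0$ and number operator $N$. Put $\omega=(-\partial_x^2+m^2+q)^{1/2}$ and $H_0=d\Gamma(\omega)$. The field is $\varphi(x)=a^*(v_x)+a(v_x)$, where $v_x=(2\omega)^{-1/2}\delta_x$. For a real polynomial $P(\xi)=\sum_{p=3}^dc_p\xi^p$ with $d$ even and $c_d>0$, the Hamiltonian is:

$$H=H_0+V,\qquad V=\frac1\lambda\int g(x):\!P\bigl(\sqrt\lambda\,\varphi(x)\bigr)\!:dx=\sum_{p=3}^d\lambda^{(p-2)/2}V_p \tag{1.0.1}$$

We require that $\xi=0$ minimize the classical potential:

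$$\tfrac12\bigl(m^2+q(x)\bigr)\xi^2+g(x)P(\xi)\ge0\quad\text{for all }x,\xi \tag{1.0.2}$$

This allows $P=\xi^4$, and it allows double wells.

The proof expresses an incoming creation operator as a series of Feynman diagrams in the fields at time $t$. We truncate the series at an order that may be as large as $c/\lambda$, and apply it to the *exact* ground state. The resulting vector solves Schrödinger's equation up to an error that is exponentially small and integrable over all time. To estimate this error we need information about the ground state only, and none about the highly energetic state being approximated. This is why the bounds are uniform in the energy.

Related results are known in several settings. Bachas [Ba] proved exponential suppression of transitions to high levels of the anharmonic oscillator, which has one degree of freedom. In field theory, Zakharov [Za] gave a heuristic argument from dispersion relations and optimally truncated perturbation theory (see also [Ru]). We take the idea of optimal truncation from him, but we use no dispersion relations. Semiclassical methods such as Son's [So] have given numerical evidence for suppression in $\varphi^4_4$ [DFL] and in two-dimensional models with solitons [LS, DL]. Those computations rest on a conjectured independence of the exponent from the initial state. On the rigorous side, scattering theory with a space cutoff is developed in [HK, DG, GP]. Without the cutoff, the series for the S-matrix is known to be asymptotic at each fixed order [OS, EEF], and there are fixed-order expansions for coherent states at finite times [AMZ]. We know of no earlier proof of exponential suppression for the S-matrix of a field theory with particle production.

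Two of our techniques are borrowed. Estimating nested commutators by trees of integrable propagators goes back to Botvich and Malyshev [BM] and to Maassen [Ma]; see also [MB]. Their interactions are bounded and their series converge, whereas ours are unbounded and we must control a remainder. Obtaining exponential accuracy from a truncated series and Duhamel's formula is familiar in semiclassical quantum mechanics [HJ].

Section 2 contains the definitions and statements. Two lemmas are proved in Section 3, the main theorem in Section 4, and the results on solitons and on large interaction regions in Section 5.

## 2 Definitions and statements of results

### 2.1 Preliminaries

Throughout, $0<\lambda\le1$ and $\langle t\rangle=(1+t^2)^{1/2}$. The positive constants $C$ (large) and $c$ (small) may change from line to line. They depend only on $m,q,g,P,I$, and never on $\lambda$.

Let $y_\pm(x,\kappa)$ be the solutions of $-y''+qy=\kappa^2y$ that equal $e^{\pm i\kappa x}$ near $x=\pm\infty$, and let $\Delta(\kappa)=y_-y_+'-y_-'y_+$. The incoming generalized eigenfunctions are:

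$$e(x,\pm\kappa)=\frac1{\sqrt{2\pi}}\,\frac{2i\kappa}{\Delta(\kappa)}\,y_\pm(x,\kappa),\qquad\kappa>0$$

Since $q\ge0$ there are no eigenvalues. The transform $\hat f(\kappa)=\int\overline{e(x,\kappa)}f(x)\,dx$ is therefore unitary, and it turns $\omega$ into multiplication by $\omega(\kappa)=\sqrt{\kappa^2+m^2}$; see e.g. [DT]. A subscript $\Lambda\ge2$ indicates that all momenta are restricted to $|\kappa|\le\Lambda$.

**2.1.1 Definition.** A **wave packet** is an $f\in\mathfrak h$ such that $\hat f$ lies in the Sobolev space $W^{2,1}$ of each open half-line and $\hat f(0\pm)=0$. We write $\|f\|_*=\sum_{j=0}^2\int_{\kappa\ne0}|\hat f^{(j)}|\,d\kappa$. For $k\ge1$, a **$B$-regular $k$-particle state** is a unit vector $\psi=a^*(f_1)\cdots a^*(f_k)\Omega_0$, where the $f_i$ are wave packets with $k!\prod_i\|f_i\|_*^2\le B^k$.

Wave packets are dense in $\mathfrak h$. We have $\|f\|\le C\|f\|_*$, and hence $B\ge c$.

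Regularity places no restriction on the energy. For example, let $\chi\in C_c^\infty(-1,1)$ have unit $L^2$ norm, and put $\hat f_{1,2}(\kappa)=\chi(\kappa\mp\kappa_0)$ with $\kappa_0\ge1$. This describes a head-on collision at energy about $2\omega(\kappa_0)$, and $B$ does not depend on $\kappa_0$. Likewise, if $\|f\|=1$, then $a^*(f)^k\Omega_0/\sqrt{k!}$ is $\|f\|_*^2$-regular for every $k$.

The lines of our diagrams will be the following functions:

$$u_f(t,x)=\int\frac{e^{-it\omega}}{\sqrt{2\omega}}\,e(x,\kappa)\hat f(\kappa)\,d\kappa,\qquad G(t,x,y)=\int\frac{e^{-it\omega}}{2\omega}\,e(x,\kappa)\overline{e(y,\kappa)}\,d\kappa$$

They satisfy a local decay estimate of a familiar type, which we prove in Section 3.1.

**2.1.2 Lemma.** *For every wave packet $f$ and every $t\in\mathbb R$:*

$$\sup_{x\in I}|u_f(t,x)|\le C\|f\|_*\langle t\rangle^{-3/2},\qquad\|G(t)\|_{L^d(I^2)}\le C\langle t\rangle^{-3/2}$$

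*Moreover $u_{f,\Lambda}\to u_f$ uniformly for $x\in I$. We also have $\|G(t)-G_\Lambda(t)\|_{L^d(I^2)}\le C\Lambda^{-1/d}$, and $G_\Lambda(0,x,x)\le C\log\Lambda$ on $I$.*

In particular, the kernels of the operators $V_{p,\Lambda}$ converge in $L^2$ to those of $V_p$, at the rate $\Lambda^{-1/(2d)}$.

We use three results of [GP]. The operator $H$ is essentially self-adjoint on $D(H_0)\cap D(V)$ and bounded below. It has a normalized ground state $\Omega$, whose energy we call $E$. Finally, $\Omega\in D(N^s)$ for all $s$, by the higher order estimates, which originate with Rosen [Ro]. The hypotheses of [GP] hold here because $g$ has compact support, $\omega$ has no eigenvalues, and $e(x,\kappa)$ is bounded.

We need a quantitative form of the last result, uniform in $\lambda$. It is proved in Section 3.2.

**2.1.3 Lemma.** *For all integers $1\le\nu\le1/\lambda$, we have $\|(N+\nu)^{\nu/2}\Omega\|\le(C\nu)^{\nu/2}$.*

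### 2.2 The perturbation series and the main result

**2.2.1 Definition.** For $w\in L^2(\mathbb R^{\alpha+\beta})$, let $a^{*\alpha}a^\beta(w)$ be the normally ordered monomial with $\alpha$ creators, $\beta$ annihilators, and kernel $w$. Its **degree** is $\alpha+\beta$. A **Wick polynomial** is a finite sum $X=\sum a^{*\alpha}a^\beta(w_{\alpha\beta})$, with each kernel symmetric in both groups of variables. For $M\geq1$ we set:

$$\|X\|_M=\sum_{\alpha,\beta}M^{(\alpha+\beta)/2}\|w_{\alpha\beta}\|_{L^2}$$

Wick polynomials form an algebra, and multiplication is continuous in each bounded degree. Symmetrizing a kernel does not increase its norm, and conjugation by $e^{itH_0}$ preserves $\|\cdot\|_M$.

A monomial of degree $\nu$ obeys the elementary bound $\|a^{*\alpha}a^\beta(w)\Xi\|\le\|w\|\,\|(N+\nu)^{\nu/2}\Xi\|$, and changes $N$ by at most $\nu$. So Lemma 2.1.3 gives, for integers $s\ge0$:

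$$\|(N+s)^{s/2}X\Omega\|\le(CM)^{s/2}\|X\|_{CM}\quad\text{if }\ \deg X+s\le M\le1/\lambda \tag{2.2.2}$$

To compare the free and interacting dynamics, put:

$$\Theta_t(X)=e^{it(H-E)}\,e^{-itH_0}Xe^{itH_0}\,\Omega$$

The **wave operators** are the isometries $W_\pm$ of $\mathcal F$ determined by:

$$W_\pm X\Omega_0=\lim_{t\to\pm\infty}\Theta_t(X)\quad\text{for every Wick polynomial }X \tag{2.2.3}$$

These are the usual wave operators over the ground state; we verify (2.2.3) in Section 4.2. The S-matrix is $S=W_+^*W_-$.

**2.2.4 Definition.** Let $\mathcal F_{<n}$ be the subspace of $\mathcal F$ with fewer than $n$ particles. The **production probability** of a vector $\Psi$ is $\mathcal P_n(\Psi)=\operatorname{dist}(\Psi,W_+\mathcal F_{<n})^2$.

Thus $\mathcal P_n(W_-\psi)$ is fully inclusive. It equals $\|\mathbf 1_{N\ge n}S\psi\|^2$, plus the probability of any channels in which the interaction region does not return to its ground state.

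**2.2.5 Definition.** Let $f_1,\dots,f_k$ be wave packets. For a **collision**, set $A=a^*(f_1)\cdots a^*(f_k)$, $t_0=-\infty$, and $\Psi=W_-A\Omega_0$. For an **off-shell decay**, set $k=1$, $A=a^*(f_1)+a(f_1)$, $t_0=0$, and $\Psi=A\Omega$. In either case write $V_p(t)=e^{itH_0}V_pe^{-itH_0}$. Put $X_0=A$ and $X_j=0$ for $j<0$, and for $j\ge1$ define:

$$Y_{p,j}(t)=-i\bigl[V_p(t),X_{j-p+2}(t)\bigr],\qquad X_j(t)=\sum_{p=3}^d\int_{t_0}^tY_{p,j}(s)\,ds \tag{2.2.6}$$

The formal sum $\sum_j\lambda^{j/2}X_j$ is Dyson's series in commutator form. A commutator with $V_p$ raises the degree by at most $p-2$, so $X_j$ and $Y_{p,j}$ have degree at most $k+j$. We show in Section 4.1 that the integrals converge absolutely, even for $t=+\infty$.

**2.2.7 Theorem (Exponential suppression).** *Let $\Psi$ be a collision or an off-shell decay for which $A\Omega_0$ is a $B$-regular $k$-particle state. Then for all integers $n>k$:*

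$$\mathcal P_n(\Psi)\le(CB)^k\,(C\lambda n)^{n-k} \tag{2.2.8}$$

$$\mathcal P_n(\Psi)\le(CB)^k\exp\bigl(-\min\{n,\,c/\lambda\}\bigr) \tag{2.2.9}$$

*If in addition $\lambda(n+d)\le1$, then:*

$$\Bigl\|\Psi-W_+\sum_{j<n-k}\lambda^{j/2}X_j(\infty)\Omega_0\Bigr\|^2\le(CB)^k\,(C\lambda n)^{n-k} \tag{2.2.10}$$

The bound (2.2.8) has the factorial form suggested by the tree diagrams. By (2.2.9), the probability remains exponentially small after that factorial has begun to grow.

The number $k$ need not be fixed. For given $B$, the bound is still of the form $e^{-c/\lambda}$ when $n\ge1/\lambda$ and $k$ is a sufficiently small multiple of $1/\lambda$. Finally, (2.2.10) says that the optimally truncated Feynman series computes $S\psi$ with exponentially small error.

### 2.3 Solitons and large interaction regions

The next result applies during the collision as well as after it.

**2.3.1 Theorem (No classical fields).** *Let $\psi$ be a $B$-regular $k$-particle state. Let $Z$ be either $N$ or $\bigl(\int h\varphi\,dx\bigr)^2$, where $h$ is real and $\|h\|_{L^2}\le1$. Then for all $n>0$:*

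$$\sup_{t\in\mathbb R}\bigl\|\mathbf 1_{Z\ge n}\,e^{-itH}W_-\psi\bigr\|^2\le(CB)^k\exp\bigl(-c\min\{n,1/\lambda\}\bigr)$$

For example, let $g$ be the indicator function of a long interval on which $m^2+q$ equals a constant $\mu^2>m^2$, and let $P=\mu^2(\xi^3/2+\xi^4/8)$. On that interval the potential is the double well $\mu^2\xi^2(\xi+2)^2/8$. Between a kink and an antikink the field is close to $-2/\sqrt\lambda$. Take $h$ to be the indicator of a unit interval and $n=1/\lambda$. Then a two-particle collision yields such a field with probability $O(e^{-c/\lambda})$, whatever its energy and whenever the measurement is made.

The constants depend on the size of the interaction region. In the quartic model the dependence is only polynomial.

**2.3.2 Theorem (Large regions).** *Let $P=\xi^4$ and $0\le g\le1$. Then (2.2.8) holds with $C=C_0R^a$, where $C_0$ and $a$ depend only on $m$ and $q$.*

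So we may let $R=\lambda^{-\delta}$ tend to infinity, provided $a\delta<1$. For fixed $k$ and $B$, the probability of producing $1/\lambda$ or more particles is then $O\bigl(\exp(-c_0\lambda^{-1+a\delta})\bigr)$ for some $c_0>0$.

These theorems have definite limits. They do not treat the translation-invariant theory at fixed $\lambda$, or any theory in four dimensions. Our proof also needs $q\not\equiv0$, since for $q=0$ the propagator decays only like $|t|^{-1/2}$. And we bound the suppression exponent from below without computing it.

## 3 Proofs of the two lemmas

### 3.1 Proof of Lemma 2.1.2

The functions $y_\pm$ and $\Delta$ are entire in $\kappa$, and $\Delta(\kappa)\ne0$ for real $\kappa\neq0$. The function $\tilde y=e^{-i\kappa x}y_+$ satisfies:

$$\tilde y(x,\kappa)=1+\int_x^\infty\frac{e^{2i\kappa(z-x)}-1}{2i\kappa}\,q(z)\,\tilde y(z,\kappa)\,dz,\qquad\Delta(\kappa)=2i\kappa-\int q\,\tilde y\,dz \tag{3.1.1}$$

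There is a similar equation for $y_-$. At $\kappa=0$ the kernel is $(z-x)q(z)\ge0$. Hence $\tilde y\ge1$ and $\Delta(0)\le-\int q<0$. It follows that $e(x,\kappa)/|\kappa|$ is smooth in $\kappa$ on each closed half-line.

For $x\in I$ and $|\kappa|\ge1$, the kernel in (3.1.1) and each of its $\kappa$-derivatives are $O(1/|\kappa|)$. Iterating the Volterra equation gives, in the same range:

$$e(x,\kappa)=(2\pi)^{-1/2}e^{i\kappa x}+\rho(x,\kappa),\qquad|\partial_\kappa^j\rho|\le C/|\kappa|\quad(j\le2) \tag{3.1.2}$$

Use a smooth partition of unity to split each integral into a part with $|\kappa|\le2$ and a part with $|\kappa|\ge1$. We suppose that $|t|\ge1$; for $|t|\le1$ the same estimates work without integrating by parts.

On each half-line, the low-momentum part of $u_f$ or $G$ has the form $\int_0^2\kappa\,b(\kappa)e^{-it\omega}d\kappa$ with $b(0)=b(2)=0$. For $u_f$ the vanishing at $0$ comes from $\hat f$, and $\|b\|_{W^{2,1}}\le C\|f\|_*$. For $G$ it comes from the second eigenfunction, and $\|b\|_{W^{2,1}}\le C$. Since $\kappa=\omega\omega'$, we have:

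$$\int_0^2\kappa\,b\,e^{-it\omega}\,d\kappa=\frac1{it}\int_0^2(\omega b)'\,e^{-it\omega}\,d\kappa$$

As $\omega''\ge c$ on $[0,2]$, van der Corput's lemma bounds this by $C|t|^{-3/2}\|b\|_{W^{2,1}}$.

On $|\kappa|\ge1$ the function $1/\omega'$ and its derivatives are bounded, and we integrate by parts twice. For $u_f$ this gives the bound $Ct^{-2}\|f\|_*$. For $G$, insert (3.1.2). The terms containing $\rho$ have amplitudes that are $O(\kappa^{-2})$ together with two derivatives, so they contribute $O(t^{-2})$. The remaining term becomes:

$$t^{-2}\sum_{j=0}^2(x-y)^j\int e^{i\kappa(x-y)}e^{-it\omega}\,b_j(\kappa)\,d\kappa,\qquad|b_j|\le C\langle\kappa\rangle^{-1}$$

Each $b_j$ lies in $L^{d/(d-1)}$. By the Hausdorff–Young inequality, this term is $O(t^{-2})$ in $L^d(I^2)$.

The same decomposition, restricted to $|\kappa|>\Lambda$ and without integration by parts, bounds $G-G_\Lambda$ by $C\Lambda^{-1}+C\Lambda^{-1/d}$. The two remaining claims follow from the boundedness of $e$. $\Box$

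### 3.2 Proof of Lemma 2.1.3

We identify $\mathcal F$ with $L^2$ of the Gaussian measure of the time-zero field, so that $V$ acts by multiplication. We use the following standard results; see [Si] and [GP, Section 2].

* **Hypercontractivity.** If $e^{-mT}\le\frac12$, then $e^{-TH_0}$ is a contraction from $L^{3/2}$ to $L^3$. A Gaussian polynomial $\Phi$ of degree at most $p$, with values in a Hilbert space, satisfies $\|\Phi\|_s\le s^{p/2}\|\Phi\|_2$ for $s\ge2$.
* **Nelson's bound.** Let $\Phi$ and $\Phi_\Lambda$ be real Gaussian polynomials of degree at most $d$. Suppose that $\|\Phi-\Phi_\Lambda\|_2\le K\Lambda^{-\epsilon}$ and $\Phi_\Lambda\ge-K(\log\Lambda)^{d/2}$ for all $\Lambda\ge2$. Then for $\eta>0$, the operator $\eta H_0+\Phi$ has a lower bound depending only on $K,\epsilon,\eta,m,d$.
* **The Feynman–Kac–Nelson formula.** There are real isometries $\iota_\tau$ from $\mathfrak h$ into a larger one-particle space, with $\iota_\sigma^*\iota_\tau=e^{-|\sigma-\tau|\omega}$. Put $J_\tau=\Gamma(\iota_\tau)$ and $U=\int_0^TJ_\tau V\,d\tau$. Then $e^{-U}$ lies in every $L^s$ with $s<\infty$, and $e^{-T(H_0+rV)}=J_0^*e^{-rU}J_T$ for $r\ge0$.

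*Step 1: uniform stability.* We claim that for some $r>1$ independent of $\lambda$:

$$H_0+rV\ge-C \tag{3.2.1}$$

Let $\mu^2=\sup_{\xi\ne0}\bigl(-2P(\xi)/\xi^2\bigr)\ge0$. Then $\tilde P=P+\mu^2\xi^2/2$ is nonnegative, and (1.0.2) gives $\mu^2g\le m^2+q$. The Schrödinger operator $\omega^2-\mu^2g$ has a nonnegative potential that equals $m^2$ outside $I$, so it is bounded below by a positive constant. Hence $\mu^2g\le\theta\omega^2$ for some $\theta<1$.

Put $Q=\frac12\mu^2\int g:\!\varphi^2\!:dx$. The inequality $(a+a^*)^2\le2(a^*a+aa^*)$ gives:

$$Q_\Lambda\le d\Gamma\bigl(\mu^2\,\mathbf 1_{|\kappa|\le\Lambda}\,\omega^{-1/2}g\,\omega^{-1/2}\,\mathbf 1_{|\kappa|\le\Lambda}\bigr)+C\log\Lambda\le\theta H_0+C\log\Lambda$$

The kernels of $Q-Q_\Lambda$ tend to zero in $L^2$, so $Q-Q_\Lambda\le o(1)(N+1)$ as forms. Fixing $\Lambda$ large, we obtain $Q\le\theta'H_0+C$ with $\theta'<1$. Choose $r>1$ with $\eta=1-r\theta'>0$. Then $H_0+rV\ge\eta H_0+r(V+Q)-C$.

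It remains to check the hypotheses of Nelson's bound for $V+Q$, uniformly in $\lambda$. The first follows from Lemma 2.1.2, since only nonnegative powers of $\lambda$ occur in $V+Q$.

For the second, set $\xi=\sqrt\lambda\,\varphi_\Lambda(x)$ and $z=\lambda G_\Lambda(0,x,x)$. The density of $(V+Q)_\Lambda$ is $g/\lambda$ times:

$$\tilde P(\xi)+\sum_{j\ge1}\frac{(-z/2)^j}{j!}\,\tilde P^{(2j)}(\xi)$$

If $z\le1$, the sum over $j$ is at least $-Cz\langle\xi\rangle^{d-2}\ge-z(\tilde P+C)$. Since $\tilde P\ge0$, the whole expression is then at least $-Cz$. If $z\ge1$, Young's inequality bounds the expression below by $-Cz^{d/2}$. In both cases the density is at least $-Cg\,(\log\Lambda)^{d/2}$. This proves (3.2.1).

*Step 2: a path-space estimate.* Fix $T$ by $e^{-mT}=\frac12$, and let $r'$ be the exponent conjugate to $r$. Let $u,w\ge0$ lie in $\mathcal F$, and let $\Phi\ge0$ be a function on path space. Hölder's inequality gives:

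$$\mathbb E\bigl[(J_0u)(J_Tw)\,e^{-U}\Phi\bigr]\le\bigl\langle u,e^{-T(H_0+rV)}w\bigr\rangle^{1/r}\,\mathbb E\bigl[(J_0u)(J_Tw)\,\Phi^{r'}\bigr]^{1/r'}$$

Hypercontractivity, applied to $u^{4/3}$ and $w^{4/3}$, shows that $\|(J_0u)(J_Tw)\|_{4/3}\le\|u\|\,\|w\|$. Together with (3.2.1), this yields:

$$\mathbb E\bigl[(J_0u)(J_Tw)\,e^{-U}\Phi\bigr]\le C\,\|u\|\,\|w\|\,\|\Phi\|_{4r'} \tag{3.2.2}$$

*Step 3: derivatives of the weight.* Let $(h_l)$ be a real orthonormal basis of $\mathfrak h$. On path space, $a(\iota_0h_l)$ is a directional derivative. Let $D$ be the $\mathfrak h$-valued gradient with these components. Then $D^je^{-U}=e^{-U}\Phi_j$, where:

$$\Phi_j=\sum_{\pi}\ \bigotimes_{\beta\in\pi}\bigl(-D^{|\beta|}U\bigr)$$

Here $\pi$ runs over the partitions of $\{1,\dots,j\}$.

The degree-$p$ part of $U$ has $L^2$ norm at most $C\lambda^{(p-2)/2}$, and so do its derivatives. For $1\le j\le1/\lambda$, hypercontractivity therefore gives:

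$$\|D^lU\|_{4r'j}\le C\sum_{p\ge\max(l,3)}\lambda^{(p-2)/2}j^{(p-l)/2}\le Cj^{1-l/2}$$

By Hölder's inequality, a partition with $b$ blocks contributes at most $C^jj^{b-j/2}$ to $\|\Phi_j\|_{4r'}$. There are at most $\binom jbj^{j-b}$ such partitions. Thus:

$$\|\Phi_j\|_{4r'}\le C^j\sqrt{j!}\qquad(1\le j\le1/\lambda) \tag{3.2.3}$$

*Step 4: a recursion.* Let $a^{(\alpha)}w\in\mathfrak h^{\otimes\alpha}\otimes\mathcal F$ have components $a(h_{l_1})\cdots a(h_{l_\alpha})w$. Its squared norm is $\langle w,N(N-1)\cdots(N-\alpha+1)w\rangle$. We have $a(h)J_0^*=J_0^*a(\iota_0h)$ and $a(\iota_0h)J_T=J_T\,a(e^{-T\omega}h)$. So the Leibniz rule gives:

$$a^{(\alpha)}e^{-TH}w=\sum_{j=0}^\alpha\binom\alpha j\operatorname{Sym}J_0^*\Bigl[e^{-U}\Phi_j\otimes J_T\,(e^{-T\omega})^{\otimes(\alpha-j)}a^{(\alpha-j)}w\Bigr]$$

This holds first for polynomials $w$. It extends to $w\in D(N^{\alpha/2})$ because $a^{(\alpha)}$ is closed and each term is bounded by (3.2.2), applied to pointwise Hilbert norms.

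Take $w=e^{TE}\Omega$, so that the left side is $a^{(\alpha)}\Omega$. The term $j=0$ is $(e^{-T\omega})^{\otimes\alpha}\otimes e^{-T(H-E)}$ applied to $a^{(\alpha)}\Omega$. For $\alpha\ge1$ its norm is at most $\frac12\|a^{(\alpha)}\Omega\|$. This is finite, so the term can be absorbed on the left.

For the other terms use (3.2.2), (3.2.3), and $E\le\langle\Omega_0,H\Omega_0\rangle=0$. With $\gamma_\alpha=\|a^{(\alpha)}\Omega\|/\sqrt{\alpha!}$, we find:

$$\gamma_\alpha\le\sum_{j=1}^\alpha\binom\alpha j^{1/2}C^j\,2^{-(\alpha-j)}\,\gamma_{\alpha-j}\le\sum_{j=1}^\alpha(2C)^j\,\gamma_{\alpha-j}\qquad(1\le\alpha\le1/\lambda)$$

Since $\gamma_0=1$, induction gives $\gamma_\alpha\le(4C)^\alpha$. Finally, by treating $N<2\nu$ and $N\ge2\nu$ separately, we see that:

$$(N+\nu)^\nu\le(3\nu)^\nu+3^\nu N(N-1)\cdots(N-\nu+1)$$

Taking the expectation in $\Omega$ proves the lemma. $\Box$

## 4 Proof of the main theorem

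We first bound the series (2.2.6) order by order. We then compare its truncations with the true dynamics. Throughout, $F=\prod_i\|f_i\|_*$.

### 4.1 Estimating the diagrams

**4.1.1 Proposition.** *For $j\ge1$ and $M\ge k+j$:*

$$\sum_{p=3}^d\int_{t_0}^\infty\|Y_{p,j}(t)\|_M\,dt\le(CM)^{(k+j)/2}F$$

*Consequently $\|X_j(t)\|_M\le(CM)^{(k+j)/2}F$ for all $j\ge0$, $M\ge k+j$, and $t_0\le t\le\infty$.*

*Proof.* Iterating (2.2.6) bounds the left side by:

$$\sum_{\ell=1}^j\ \sum_{\sum_i(p_i-2)=j}\ \int_{t_1<\dots<t_\ell}\bigl\|[V_{p_\ell}(t_\ell),\dots[V_{p_1}(t_1),A]\dots]\bigr\|_M\,dt_1\cdots dt_\ell \tag{4.1.2}$$

We expand the commutators by Wick's theorem. Draw $\ell$ **vertices**, the $i$th having $p_i$ half-edges and position $(t_i,x_i)$. Draw $k$ **roots**, one for each factor of $A$, each having one half-edge and the nominal time $0$. The total number of half-edges is:

$$L=k+j+2\ell\le3(k+j)\le3M$$

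A **diagram** $\Gamma$ joins some of the half-edges in pairs, forming **lines**. If there are $b$ lines, then $\nu=L-2b$ half-edges remain free.

The nested commutator is a signed sum over diagrams and over the $2^\ell$ orderings of the factors. No line joins a vertex to itself, and no line joins two roots. In each commutator the uncontracted terms cancel, so every vertex has a line to an earlier vertex or to a root. In particular, every diagram that occurs is **rooted**, meaning that each vertex is connected to a root by a path. A rooted diagram has $b\ge\ell$.

Up to complex conjugation, a line between vertices contributes $G(t_i-t_{i'},x_i,x_{i'})$. A line to a root contributes $u_f(t_i,x_i)$ or zero. Let $\Phi(x_1,\dots,x_\ell)$ be the product of these factors with $\prod_ic_{p_i}g(x_i)$. Let $m_\Gamma(t)$ be the product over all lines of $\langle\tau\rangle^{-3/2}$, where $\tau$ is the time difference along the line.

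The free half-edges form a normally ordered product, which is a sum of at most $2^\nu$ monomials. Suppose that vertex $i$ has $\nu_i$ free half-edges. Each kernel is the tensor product of the unused wave packets with the following tensor, in which some factors may be conjugated:

$$\int_{I^\ell}\Phi(x)\bigotimes_i\bigl(e^{it_i\omega}v_{x_i}\bigr)^{\otimes\nu_i}\,dx$$

The squared norm of this tensor is at most:

$$\int_{I^{2\ell}}|\Phi(x)|\,|\Phi(y)|\prod_i|G(0,x_i,y_i)|^{\nu_i}\,dx\,dy$$

Finner's inequality [Fi] states that on a product of probability spaces, $\int\prod_e|\Phi_e|\le\prod_e\|\Phi_e\|_d$, provided each variable occurs in at most $d$ of the factors. Here each variable occurs in at most $d$ factors $G$, and we bound $g$ and $u_f$ by their suprema. Normalizing Lebesgue measure costs a factor $|I|^{2\ell}$. By Lemma 2.1.2, the contribution of $\Gamma$ therefore has $\|\cdot\|_M$-norm at most:

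$$C^LM^{\nu/2}F\,m_\Gamma(t) \tag{4.1.3}$$

To justify these manipulations with $v_x$, perform them with the cutoff $\Lambda$ at fixed times and then let $\Lambda\to\infty$. The commutators and the norms of the lines converge by Lemma 2.1.2.

Now sum (4.1.3) over all $(p_1,\dots,p_\ell)$ and over *all* rooted diagrams. This sum is symmetric in $t_1,\dots,t_\ell$. Its integral over the ordered region is thus $1/\ell!$ times its integral over $\mathbb R^\ell$.

To integrate $m_\Gamma$, merge the roots into one point, choose a spanning tree, and bound the factors of all other lines by $1$. Integrating from the leaves inward gives $\int_{\mathbb R^\ell}m_\Gamma\,dt\le C^\ell$.

There are at most $2^j$ sequences $(p_i)$. Each admits at most $\binom L{2b}(2b-1)!!\le2^LL^b$ diagrams with $b$ lines. So the terms of (4.1.2) with given $\ell$ and $b$ contribute at most $C^LF$ times:

$$\frac{L^bM^{L/2-b}}{\ell!}=\frac{L^\ell}{\ell!}\Bigl(\frac LM\Bigr)^{b-\ell}M^{(k+j)/2}\le(3e)^LM^{(k+j)/2}$$

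Since $\ell\le b\le L\le3(k+j)$, summing over $\ell$ and $b$ proves the first claim. The second follows by integration when $j\ge1$, and from $\|f\|\le C\|f\|_*$ when $j=0$. $\Box$

### 4.2 The time derivative and the wave operators

Let $X(t)$ be a $C^1$ curve of Wick polynomials of bounded degree, and put $V(t)=e^{itH_0}Ve^{-itH_0}$. We claim that:

$$\frac d{dt}\Theta_t\bigl(X(t)\bigr)=\Theta_t\bigl(X'(t)+i[V(t),X(t)]\bigr) \tag{4.2.1}$$

Because $\Omega\in D(N^s)$ for all $s$, the vector $\Theta_t(X)$ depends continuously on the kernels of $X$, uniformly in $t$. So it is enough to prove the integrated form of (4.2.1) for constant $X$ whose kernels have bounded momentum support.

We have $\Omega\in D(V)$. Testing $H\Omega=E\Omega$ against finite-particle vectors in $D(H_0)$ shows that $\Omega\in D(H_0)$ and $H_0\Omega=(E-V)\Omega$. The last vector lies in every $D(N^s)$.

Write $\tilde X=e^{-itH_0}Xe^{itH_0}$. Then $[H_0,\tilde X]$ is a Wick polynomial, so $\tilde X\Omega\in D(H_0)\cap D(V)$ and $(H-E)\tilde X\Omega=[H_0+V,\tilde X]\Omega$. Since $\frac d{dt}\tilde X\Omega=-i[H_0,\tilde X]\Omega$, equation (4.2.1) follows.

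We can now verify (2.2.3). Suppose first that $X$ is a product of creators of wave packets. Proposition 4.1.1 with $j=p-2$ shows that $[V_p(t),X]$ is integrable over $\mathbb R$. So both limits exist, by (4.2.1). By density they exist for every polynomial in creators.

Next, let $X$ be a monomial containing an annihilator. We claim that $\Theta_t(X)\to0$. By density we may suppose that its kernel is a tensor product, so that the rightmost factor of $\tilde X$ is some $a(e^{-it\omega}h)$. The map $h\mapsto(N+1)^sa(h)\Omega$ is Hilbert–Schmidt for every $s$. Also $e^{-it\omega}h\to0$ weakly, as $\omega$ has absolutely continuous spectrum. The claim follows, and so the limit in (2.2.3) depends only on $X\Omega_0$.

Finally, $\|\Theta_t(X)\|^2=\langle\Omega,\Theta_t(X^*X)\rangle$. For each nonconstant monomial in $X^*X$, either it or its adjoint contains an annihilator. Hence this quantity tends to the constant term of $X^*X$, which is $\|X\Omega_0\|^2$. So $W_\pm$ are isometries.

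### 4.3 Truncating the series

Suppose that $n>k$ and $\lambda(n+d)\le1$. Put $K=n-k$ and $X^{<K}=\sum_{j<K}\lambda^{j/2}X_j$. By (2.2.6), all terms of order less than $K$ cancel in the following expression:

$$\frac{d}{dt}X^{<K}+i\bigl[V(t),X^{<K}\bigr]=-\sum_{j=K}^{K+d-3}\lambda^{j/2}\sum_{p:\ j-p+2<K}Y_{p,j}(t)$$

The right side has degree at most $n+d$. We apply $\Theta_t$ and integrate, using (4.2.1). As $t\to t_0$ we have $X^{<K}(t)\to A$, and so $\Theta_t(X^{<K}(t))\to\Psi$. By (2.2.2) with $s=0$ and Proposition 4.1.1:

$$\sup_{t>t_0}\bigl\|\Psi-\Theta_t\bigl(X^{<K}(t)\bigr)\bigr\|\le\sum_{j=K}^{K+d-3}\lambda^{j/2}\bigl(C(n+d)\bigr)^{(k+j)/2}F\le C^n\,n^{k/2}(\lambda n)^{K/2}F$$

Now $n^kF^2\le e^nk!\,F^2\le e^nB^k$, by regularity. Therefore:

$$\sup_{t>t_0}\bigl\|\Psi-\Theta_t\bigl(X^{<K}(t)\bigr)\bigr\|^2\le(CB)^k(C\lambda n)^{n-k} \tag{4.3.1}$$

Letting $t\to\infty$ and using (2.2.3) gives (2.2.10).

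The polynomial $X^{<K}(\infty)$ has degree less than $n$, so $X^{<K}(\infty)\Omega_0\in\mathcal F_{<n}$. This proves (2.2.8) when $\lambda(n+d)\le1$. In the remaining case $\lambda n\ge1/(d+1)$. Then (2.2.8) holds for large $C$, because $\mathcal P_n(\Psi)\le\|\Psi\|^2\le C$ and $B\ge c$.

For (2.2.9), let $C$ be the constant in (2.2.8). Choose $c=1/(eC)$ and put $n'=\min\{n,\lfloor c/\lambda\rfloor\}$. If $n'>k$, then:

$$\mathcal P_n(\Psi)\le\mathcal P_{n'}(\Psi)\le(eCB)^ke^{-n'}$$

This gives (2.2.9) after enlarging $C$. If $n'\le k$, then (2.2.9) follows from $\|\Psi\|^2\le C$ in the same way as above. Theorem 2.2.7 is now established. $\Box$

## 5 Proofs of Theorems 2.3.1 and 2.3.2

### 5.1 The state at finite times

Put $s=\lfloor c\min\{n,1/\lambda\}\rfloor$, with $c$ to be chosen small. If $s\le k$, the asserted bound exceeds $1$ for large $C$. So suppose that $s>k$. For small $c$ we then have $\lambda(s+d)\le1$ and $2\lambda s\le1$.

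Let $K=s-k$ and $\Xi_t=e^{-itH_0}X^{<K}(t)e^{itH_0}\Omega$. Apply (4.3.1) with $s$ in place of $n$. For small $c$ and all $t$, it gives:

$$\bigl\|e^{-it(H-E)}W_-\psi-\Xi_t\bigr\|^2\le(CB)^ke^{-s} \tag{5.1.1}$$

On the other hand, use (2.2.2) with $M=2s$, Proposition 4.1.1, and the inequality $s^kF^2\le e^sB^k$. They give:

$$\|(N+s)^{s/2}\Xi_t\|\le(Cs)^{s/2}\sum_{j<K}\lambda^{j/2}(Cs)^{(k+j)/2}F\le(C's)^{s/2}B^{k/2}$$

Here $C'$ does not depend on $c$. For either choice of $Z$ we have $\|Z^{s/2}\Xi_t\|\le C^s\|(N+s)^{s/2}\Xi_t\|$. By Chebyshev's inequality, for small $c$:

$$\|\mathbf 1_{Z\ge n}\Xi_t\|^2\le B^k(Cs/n)^s\le B^ke^{-s}$$

Together with (5.1.1), this proves Theorem 2.3.1. $\Box$

### 5.2 Dependence on the size of the region

Fix $m$ and $q$, and take $P=\xi^4$ and $0\le g\le1$. We follow the constants through the proof of (2.2.8) as $R$ grows.

In (3.1.1), the variable $z$ stays in the fixed support of $q$. The kernel and each of its $\kappa$-derivatives grow at most polynomially in $|x|$. Section 3.1 uses a fixed number of derivatives, so the constants of Lemma 2.1.2 are bounded by a power of $R$. The same is then true of $\|V_4\Omega_0\|$.

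The constants in (3.2.3) and in Proposition 4.1.1 are polynomially bounded in these quantities and in $|I|$. Those in Lemma 2.1.3 and Section 4.3 are polynomially bounded in the preceding ones and in the constant of (3.2.2). The latter is exponential in the lower bound (3.2.1), so it remains to make that bound independent of $R$.

We have $:\!\varphi_\Lambda(x)^4\!:\ \ge-6\,G_\Lambda(0,x,x)^2$. Hence there are $C_1$ and $a_1$, independent of $R$, such that:

$$V_\Lambda\ge-C_1\lambda R^{a_1}(\log\Lambda)^2,\qquad\|V-V_\Lambda\|_2\le C_1\lambda R^{a_1}\Lambda^{-1/8}$$

If $\lambda R^{a_1}\le1$, Nelson's bound gives (3.2.1) with $r=2$ and a constant independent of $R$. So (2.2.8) holds with $C=C_0R^a$ for some $a\ge a_1$. If $\lambda R^{a_1}>1$, then $C_0R^a\lambda n\ge1$, and (2.2.8) follows from the bound on $\|\Psi\|$.

For a collision that bound is $\|\Psi\|=1$. For an off-shell decay we have $\|\Psi\|^2\le4\langle\Omega,(N+1)\Omega\rangle$, and we need this to be polynomial in $R$ for all $\lambda\le1$. Since $E\le0$:

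$$\langle\Omega,H_0\Omega\rangle=2E-\langle\Omega,(H_0+2V)\Omega\rangle\le-\inf\operatorname{spec}(H_0+2V)$$

To bound the right side, note that $V_\Lambda\ge-C_1R^{a_1}(\log\Lambda)^2$. Hypercontractivity gives $\mathbb P(|V-V_\Lambda|>1)\le\exp(-\Lambda^{1/32})$ once $\Lambda$ exceeds a fixed power of $2R$. Choose $\Lambda$ so that $C_1R^{a_1}(\log\Lambda)^2=z-1$. Then for each fixed $\sigma>0$, we have $\mathbb P(V<-z)\le e^{-2\sigma z}$ once $z$ exceeds a fixed power of $2R$. Thus $\log\mathbb E\,e^{-\sigma V}$ is polynomially bounded in $R$.

Finally, $H_0+2V\ge-C_2-\log\mathbb E\,e^{-\sigma V}$, where $C_2$ and $\sigma$ depend only on $m$ [GP, Section 2]. So $\|\Psi\|^2$ is polynomially bounded in $R$, and enlarging $C_0$ and $a$ proves Theorem 2.3.2. $\Box$

## References

[AMZ] Z. Ammari, J. Malartre, M. Zerzeri, *Higher-order approximation of coherent state dynamics in self-interacting quantum field theories*, arXiv:2603.06026.

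[Ba] C. Bachas, *A proof of exponential suppression of high-energy transitions in the anharmonic oscillator*, Nucl. Phys. B 377 (1992) 622.

[BM] D. D. Botvich, V. A. Malyshev, *Unitary equivalence of temperature dynamics for ideal and locally perturbed Fermi-gas*, Commun. Math. Phys. 91 (1983) 301.

[Co] J. M. Cornwall, *On the high-energy behavior of weakly coupled gauge theories*, Phys. Lett. B 243 (1990) 271.

[DFL] S. V. Demidov, B. R. Farkhtdinov, D. G. Levkov, *Suppression exponent for multiparticle production in $\lambda\phi^4$ theory*, arXiv:2212.03268.

[DG] J. Dereziński, C. Gérard, *Spectral and scattering theory of spatially cut-off $P(\varphi)_2$ Hamiltonians*, Commun. Math. Phys. 213 (2000) 39.

[DL] S. V. Demidov, D. G. Levkov, *Soliton–antisoliton pair production in particle collisions*, arXiv:1103.0013.

[DN] A. K. Drukier, S. Nussinov, *Monopole pair creation in energetic collisions: is it possible?*, Phys. Rev. Lett. 49 (1982) 102.

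[DT] P. Deift, E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. 32 (1979) 121.

[EEF] J.-P. Eckmann, H. Epstein, J. Fröhlich, *Asymptotic perturbation expansion for the S-matrix and the definition of time ordered functions in relativistic quantum field models*, Ann. Inst. H. Poincaré A 25 (1976) 1.

[Fi] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992) 1893.

[Go] H. Goldberg, *Breakdown of perturbation theory at tree level in theories with scalars*, Phys. Lett. B 246 (1990) 445.

[GP] C. Gérard, A. Panati, *Spectral and scattering theory for space-cutoff $P(\varphi)_2$ models with variable metric*, Ann. Henri Poincaré 9 (2008) 1575.

[HJ] G. A. Hagedorn, A. Joye, *Semiclassical dynamics with exponentially small error estimates*, Commun. Math. Phys. 207 (1999) 439.

[HK] R. Høegh-Krohn, *On the spectrum of the space cut-off $:\!P(\varphi)\!:$ Hamiltonian in two space-time dimensions*, Commun. Math. Phys. 21 (1971) 256.

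[KS] V. V. Khoze, M. Spannowsky, *Higgsplosion: solving the hierarchy problem via rapid decays of heavy states into multiple Higgs bosons*, Nucl. Phys. B 926 (2018) 95.

[LRST] M. V. Libanov, V. A. Rubakov, D. T. Son, S. V. Troitsky, *Exponentiation of multiparticle amplitudes in scalar theories*, arXiv:hep-ph/9407381.

[LS] D. G. Levkov, S. M. Sibiryakov, *Induced tunneling in QFT: soliton creation in collisions of highly energetic particles*, Phys. Rev. D 71 (2005) 025001.

[Ma] H. Maassen, *Return to thermal equilibrium by the solution of a quantum Langevin equation*, J. Stat. Phys. 34 (1984) 239.

[MB] H. Maassen, D. Botvich, *A Galton–Watson estimate for Dyson series*, arXiv:2607.03235.

[OS] K. Osterwalder, R. Sénéor, *The scattering matrix is non-trivial for weakly coupled $P(\varphi)_2$ models*, Helv. Phys. Acta 49 (1976) 525.

[Ro] L. Rosen, *The $(\phi^{2n})_2$ quantum field theory: higher order estimates*, Comm. Pure Appl. Math. 24 (1971) 417.

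[Ru] V. A. Rubakov, *Non-perturbative aspects of multiparticle production*, arXiv:hep-ph/9511236.

[Si] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.

[So] D. T. Son, *Semiclassical approach for multiparticle production in scalar theories*, arXiv:hep-ph/9505338.

[Za] V. I. Zakharov, *Unitarity constraints on multiparticle production*, Phys. Rev. Lett. 67 (1991) 3650.
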